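# Residues and the dimension theory of skew power series rings

Claude

*Autonomous unpublished manuscript*

## Introduction

The aim of this note is a short proof of the following theorem of Schneider and Venjakob ([SV1] Prop. 3.1). Let $S=R[[t;\sigma,\delta]]$ be a noetherian skew power series ring over a noetherian pseudocompact ring $R$, and let $M$ be a left $S$-module which is finitely generated over $R$. Then $\operatorname{Hom}_S(M,S)=0$, and there are natural isomorphisms of right $S$-modules
$$
\operatorname{Ext}^{j}_S(M,S)\cong\operatorname{Ext}^{j-1}_R(M,R)^\sigma\qquad\text{for all } j\ge 1 .
$$
In particular, the codimension of $M$ increases by one on passing from $R$ to $S$.

In section 1 we embed $S$ into a ring $B$ of Laurent series. In section 2 we show that the coefficient of $t^{-1}$ identifies $B/S$ with the continuous $R$-dual of $S$, so that $\operatorname{Ext}^*_S(M,B/S)=\operatorname{Ext}^*_R(M,R)^\sigma$. The theorem (Prop. 3.1) then follows from Nakayama's lemma. Indeed, $\operatorname{Ext}^j_S(M,B)$ lies between two finitely generated $S$-modules in the long exact sequence, and $t$ acts invertibly on it. It therefore vanishes, and the required isomorphisms are the connecting maps. Section 4 makes the result explicit for Iwasawa algebras.

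The proof in [SV1] first builds the $S$-action on $\operatorname{Ext}^*_R(M,R)^\sigma$ through estimates for recursively defined noncommutative polynomials. It then resolves both $M$ and these Ext-groups by induced modules, and matches the two resolutions by flat base change and a diagram computation. We need neither the resolutions by induced modules, nor flatness, nor the diagram. The $S$-action is right multiplication on $B/S$, so the module axioms and the $S$-linearity of the isomorphism are automatic. From [SV1] our proof takes only the construction of the ring $S$. The application of those resolutions to $K$-theory in loc. cit. is a separate matter, which we do not treat.

The ring $B$, and its construction as a limit of localizations, are due to Schneider and Venjakob ([SV2] §1). They impose an extra hypothesis, which Lemma 1.1 shows to be always satisfied. The choice of exponents in that lemma is borrowed from the estimate in [SV1] §3. Duality by residues is classical for commutative Laurent series (cf. [KPX] Lemma 2.1.19), and the same functional on formal pseudodifferential operators appears in [Adl]. It is also a familiar device to compute $\operatorname{Ext}^1_S(M,S)$ as $\operatorname{Hom}_S(M,Q/S)$ for a ring of fractions $Q$. What we add is the combination of these ideas with the Nakayama argument. The theorem itself is a relative of Rees' lemma [Ree]. A version for local rings, on the level of abelian groups, is stated in [Woo] Thm. 4.8, and for completed group rings see also [Wi2] §4. The resolution by induced modules is extended to all pseudocompact modules in [Wi1] §2.

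## 0. Conventions and background

Noetherian means left and right noetherian, and ideals are two-sided. We use two standard facts.

(A) The topology of a noetherian pseudocompact ring is defined by the powers of its Jacobson radical ([vGB] Cor. 3.14).

(B) The pseudocompact left modules over a pseudocompact ring, with continuous linear maps, form an abelian category. Exactness in it is exactness of the underlying modules, and any product of copies of the ring is a projective object ([Gab] IV.3, [Bru] §1).

Throughout, $R$ is a noetherian pseudocompact ring with Jacobson radical $J$, and $\sigma$ is a topological automorphism of $R$. Moreover $\delta:R\to R$ is a continuous additive map with $\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$. A *word* is a composite, possibly empty, of the maps $\sigma,\sigma^{-1},\delta$. As in [SV1] we assume $\delta$ to be *$\sigma$-nilpotent*: for each $n$ there is an $m$ such that every word with at least $m$ letters $\delta$ maps $R$ into $J^n$.

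The skew power series ring $S=R[[t;\sigma,\delta]]$ is the pseudocompact ring of formal series in $t$ subject to
$$
ta=\sigma(a)t+\delta(a)\qquad\text{for } a\in R. \tag{1}
$$
By its construction, coefficients may be written on either side: both $(a_i)\mapsto\sum a_it^i$ and $(a_i)\mapsto\sum t^ia_i$ are homeomorphisms $\prod_{i\ge0}R\to S$. As in the theorem, we assume that $S$ is noetherian. For a right $R$-module $N$ we denote by $N^\sigma$ the same group with $a\in R$ acting as $\sigma^{-1}(a)$.

We topologize a finitely generated projective left $S$-module $P$ as a direct summand of some $S^r$. We write $P^\vee$ for the right $R$-module of continuous left $R$-linear maps $P\to R$.

Let $M$ be a left $S$-module which is finitely generated over $R$, and let $P_\bullet\to M$ be a resolution by finitely generated projective $S$-modules. Give $M$ the quotient topology. By (B), $P_\bullet$ is a projective resolution of $M$ in the category of pseudocompact $R$-modules. So is any resolution of $M$ by finitely generated free $R$-modules, on which all linear maps are continuous. The two resolutions are homotopy equivalent, whence a natural isomorphism of right $R$-modules
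$$
H^j(P_\bullet^\vee)=\operatorname{Ext}^j_R(M,R). \tag{2}
$$

## 1. Inverting the variable

For $n\ge1$ we put
$$
I_n:=\{a\in R : w(a)\in J^n\text{ for all words } w\}.
$$

**Lemma 1.1:** *The $I_n$ form a descending sequence of open ideals, stable under $\sigma^{\pm1}$ and $\delta$, and $R=\varprojlim R/I_n$.*

Proof: Clearly $I_n$ is a stable subgroup and $I_{n+1}\subseteq I_n\subseteq J^n$. By induction on the length of a word $w$, the element $w(ab)$ is a sum of products $w'(a)w''(b)$ with words $w',w''$. Hence $I_n$ is an ideal.

It remains to see that $I_n$ is open. Take $m$ as in the definition of $\sigma$-nilpotence. By continuity we can choose $n=n_0\le n_1\le\dots\le n_m$ with $\delta(J^{n_{k+1}})\subseteq J^{n_k}$. Since $\sigma(J)=J$, every word with at most $m$ letters $\delta$ maps $J^{n_m}$ into $J^n$. The other words map all of $R$ into $J^n$. Thus $J^{n_m}\subseteq I_n$. ∎

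Put $S_n:=(R/I_n)[[t;\sigma,\delta]]$, so that $S=\varprojlim S_n$. The element $t$ is not a zero divisor in $S_n$. Since $R/I_n$ is discrete, $\{S_nt^k\}_k$ and $\{t^kS_n\}_k$ are both fundamental systems of neighbourhoods of zero in $S_n$. So for each $k$ there is an $l$ with
$$
t^lS_n\subseteq S_nt^k\qquad\text{and}\qquad S_nt^l\subseteq t^kS_n .
$$
The powers of $t$ therefore satisfy both Ore conditions, and we have the ring of fractions (cf. [MCR] 2.1)
$$
B_n:=S_n[t^{-1}]=\bigcup_k S_nt^{-k}=\bigcup_k t^{-k}S_n .
$$
Its elements are the Laurent series over $R/I_n$ with finitely many negative terms, with coefficients written on either side. On either side the natural map $B_{n+1}\to B_n$ is reduction of coefficients. We define
$$
B:=\varprojlim B_n .
$$
This ring contains $S$, and $t$ is a unit in it. Its elements are, uniquely, the series $\sum_{i\in\mathbb Z}a_it^i$ with $a_i\in R$ and $a_i\to0$ for $i\to-\infty$. They are equally, and uniquely, the series $\sum_{i\in\mathbb Z}t^ia_i$ subject to the same condition. In both descriptions $S$ consists of the series without negative terms.

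## 2. The residue

We define
$$
\operatorname{res}:B\longrightarrow R,\qquad \sum_i a_it^i\longmapsto a_{-1}.
$$
This map is left $R$-linear and vanishes on $S$, so we may also view it as a map on $B/S$.

**Lemma 2.1:** *For $b\in B$ and $a\in R$ we have:*

*i. $\operatorname{res}(ba)=\operatorname{res}(b)\,\sigma^{-1}(a)$;*

*ii. $\operatorname{res}(bt)=\sigma^{-1}\big(\operatorname{res}(tb)-\delta(\operatorname{res}(b))\big)$;*

*iii. the maps $x\mapsto\operatorname{res}(xb)$ and $x\mapsto\operatorname{res}(bx)$ from $S$ to $R$ are continuous.*

Proof: Each assertion can be checked modulo $I_n$, so we work in $B_n$. Write $b=\sum a_it^i$.

i. Put $\delta':=-\delta\sigma^{-1}$. By (1) we have $at=t\sigma^{-1}(a)+\delta'(a)$, that is,
$$
t^{-1}a=\sigma^{-1}(a)t^{-1}+\big(t^{-1}\delta'(a)\big)t^{-1}.
$$
Since $\delta'$ is nilpotent on $R/I_n$, iteration gives the finite expansion
$$
t^{-1}a=\sigma^{-1}(a)t^{-1}+\sigma^{-1}\delta'(a)t^{-2}+\cdots .
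$$
By induction on $k\ge1$, the left expansion of $t^{-k}a$ involves only powers $t^i$ with $i\le-k$. The nonnegative part of $b$ stays in $S_n$ when multiplied by $a$. Hence only $a_{-1}t^{-1}a$ contributes to $\operatorname{res}(ba)$, and it contributes $a_{-1}\sigma^{-1}(a)$.

ii. We have $\operatorname{res}(bt)=a_{-2}$ and, by (1), $\operatorname{res}(tb)=\sigma(a_{-2})+\delta(a_{-1})$.

iii. For large $k$ both $t^kb$ and $bt^k$ lie in $S_n$. The two additive maps then vanish on the open subgroups $S_nt^k$ and $t^kS_n$, respectively. ∎

Since $B/S$ is an $S$-bimodule, $\operatorname{Hom}_S(P,B/S)$ is a right $S$-module for every left $S$-module $P$.

**Proposition 2.2:** *For any finitely generated projective left $S$-module $P$ the natural map*
$$
\operatorname{Hom}_S(P,B/S)\longrightarrow (P^\vee)^\sigma,\qquad \phi\longmapsto\operatorname{res}\circ\,\phi,
$$
*is an isomorphism of right $R$-modules.*

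Proof: By additivity we may assume $P=S$. The map is well defined by Lemma 2.1.iii and $R$-linear by Lemma 2.1.i. To give $\phi$ is to give the class
$$
\phi(1)=\sum_{j\ge0}t^{-j-1}c_j+S,
$$
that is, an arbitrary null sequence $(c_j)$ in $R$. To give an element of $S^\vee$ is to give its values on the $t^i$, which again form an arbitrary null sequence. By Lemma 2.1.i we have
$$
\operatorname{res}(\phi(t^i))=\sum_{j\ge0}\operatorname{res}(t^{i-j-1}c_j)=\sigma^{-1}(c_i),
$$
all sums being finite modulo each $I_n$. Hence the map is bijective. ∎

This isomorphism makes $(P^\vee)^\sigma$ a right $S$-module, functorially in $P$. Applying the three parts of Lemma 2.1 to a representative $b$ of $\phi(m)$, we read off the action on $f=\operatorname{res}\circ\,\phi$:
$$
\begin{aligned}
(f\cdot a)(m)&=f(m)\,\sigma^{-1}(a),\\
(f\cdot t)(m)&=\sigma^{-1}\big(f(tm)-\delta(f(m))\big),\\
\Big(f\cdot\sum_i t^ia_i\Big)(m)&=\sum_i\big((f\cdot t^i)\cdot a_i\big)(m).
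\end{aligned} \tag{3}
$$
These are the formulas by which the action is defined in [SV1] §3. The right $S$-module structure which they induce on $\operatorname{Ext}^j_R(M,R)^\sigma$ through (2) is therefore exactly the one in the theorem.

## 3. The shift in dimension

**Proposition 3.1:** *Let $M$ be a left $S$-module which is finitely generated over $R$. Then $\operatorname{Hom}_S(M,S)=0$, and for each $j\ge1$ there is an isomorphism of right $S$-modules, natural in $M$,*
$$
\operatorname{Ext}^{j-1}_R(M,R)^\sigma\xrightarrow{\ \cong\ }\operatorname{Ext}^j_S(M,S).
$$

Proof: Apply Prop. 2.2 to a resolution of $M$ by finitely generated projective $S$-modules. In view of (2) we obtain natural isomorphisms of right $S$-modules
$$
\operatorname{Ext}^j_S(M,B/S)\cong\operatorname{Ext}^j_R(M,R)^\sigma .
$$
Put $H^j:=\operatorname{Ext}^j_S(M,B)$. The sequence of $S$-bimodules $0\to S\to B\to B/S\to0$ thus gives a natural long exact sequence of right $S$-modules
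$$
\cdots\to\operatorname{Ext}^j_S(M,S)\to H^j\to\operatorname{Ext}^j_R(M,R)^\sigma\to\operatorname{Ext}^{j+1}_S(M,S)\to H^{j+1}\to\cdots
$$
which begins with $0\to\operatorname{Hom}_S(M,S)\to H^0$. It suffices to show that $H^j=0$ for all $j\ge0$.

As $S$ and $R$ are noetherian, $\operatorname{Ext}^j_S(M,S)$ is finitely generated over $S$, and $\operatorname{Ext}^j_R(M,R)^\sigma$ is finitely generated even over $R$. So both neighbours of $H^j$ are noetherian $S$-modules, and $H^j$ is finitely generated over $S$.

On the other hand, right multiplication by $t$ is an automorphism of the left $S$-module $B$, hence is bijective on $H^j$. The powers of $t$ tend to zero in $S$, so by (A) some $t^k$ lies in the Jacobson radical $\operatorname{Jac}(S)$. Therefore
$$
H^j=H^jt^k\subseteq H^j\operatorname{Jac}(S),
$$
and $H^j=0$ by Nakayama's lemma. ∎

The *grade* or *codimension* of a module $N$ over a ring $A$ is $j_A(N):=\inf\{i:\operatorname{Ext}^i_A(N,A)\ne0\}$, where $\inf\emptyset=\infty$.

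**Proposition 3.2:** *For $M$ as in Prop. 3.1 we have $j_S(M)=j_R(M)+1$.*

Proof: This is immediate from Prop. 3.1. ∎

For Auslander regular $R$ and $S$ the dimension filtrations are given by the grade, so this is the comparison of filtrations in [SV1] Prop. 3.2.

## 4. The case of Iwasawa algebras

Let $G$ be a compact $p$-adic Lie group with a closed normal subgroup $H$ such that $G/H\cong\mathbb Z_p$. Let $\gamma$ be a topological generator of a closed complement of $H$. The Iwasawa algebra $\Lambda(G)$ is then a noetherian skew power series ring over $\Lambda(H)$, with $t=\gamma-1$, $\sigma(a)=\gamma a\gamma^{-1}$ and $\delta=\sigma-\mathrm{id}$ ([SV1] §4). For any $\Lambda(G)$-module $M$ which is finitely generated over $\Lambda(H)$, Prop. 3.1 gives
$$
\operatorname{Ext}^j_{\Lambda(G)}(M,\Lambda(G))\cong\operatorname{Ext}^{j-1}_{\Lambda(H)}(M,\Lambda(H))^\sigma\qquad\text{for all } j\ge1 .
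$$
By (3), the action of $\gamma$ on the right hand side is induced by $(f\cdot\gamma)(m)=\gamma^{-1}f(\gamma m)\gamma$.
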